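\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Av}{Av}
\allowdisplaybreaks

\begin{document}
\title{Faster rates for quadratic variation and common jumps\\ in case of irregular and asynchronous observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that in high dimension asynchronous observations are more informative than synchronous ones, by a power of the dimension. Each of the $d$ components of an It\^o semimartingale is observed about $n$ times, along independent stationary point processes and possibly with noise. We determine the minimax rate $m^{-1/2}$ for the quadratic variation of the average of the components. For Poisson sampling without noise the effective frequency is $m\asymp n\sqrt{d\log d}$, whereas the Hayashi--Yoshida estimator and all synchronous schemes are limited to $m\asymp n$. In the same setting market-wide common jumps are detectable down to size $\sqrt{\log m/m}$, and not below. The bounds are non-asymptotic and allow $n$ to stay bounded. They require no factor structure, no smoothness of the volatility and no restriction on the jump activity index.
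\end{abstract}

\textit{Keywords and Phrases:} Asynchronous observations; common jumps; high-frequency statistics; It\^o semimartingale; large panels; minimax rates

\smallskip
\textit{AMS Subject Classification:} 62G10, 62G20 (primary); 62C20, 60G55 (secondary)

\section{Introduction}

How much can be learned about a multivariate process depends on the times at which its components are recorded. Financial prices are recorded at random times, which differ from asset to asset. It is common to move such data to one grid before estimating covariations or looking for common jumps, and a basic question is how much information is lost in this step.

For a fixed number of assets with about $n$ observations each, the known answers concern constants and limit laws. The estimator of Hayashi and Yoshida (2005, 2008) sums the products of all overlapping increments. It converges at the rate $n^{-1/2}$ known from synchronous data, also in the presence of jumps (Bibinger and Vetter, 2015), and likelihood methods can improve its constant in parametric models (Ogihara and Yoshida, 2014). Martin and Vetter (2017, 2018) extended the tests for common jumps of Jacod and Todorov (2009) to asynchronous data and found new limit laws at the old rates. Under noise of fixed variance asynchronicity has no first-order effect (Bibinger et al., 2014). In high dimension it is usually treated as an obstacle, which slows down rates (Chang et al., 2018) or is removed by imputation (Kong et al., 2025). The tests for common jumps in many assets of Bollerslev et al.\ (2008), Caporin et al.\ (2017) and Jacod et al.\ (2022) use a common grid.

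In this work we show that for $d$ assets asynchronicity improves the optimal rates, and we determine by how much. The data behave like $m$ synchronous observations, where the \emph{effective frequency} $m$ is essentially the solution of
\[
m=\E\sum_I\frac{1}{1+m(|I|+\omega^2)}.
\]
Here the sum runs over the intervals between consecutive trades of all assets and $\omega$ is the noise level. If the density of the durations behaves like $u^{\kappa-1}$ at zero, this gives
\begin{equation}\label{rates}
m\asymp\begin{cases}
n\,d^{1/(1+\kappa)},&\omega=0,\ \kappa<1,\\
n\sqrt{d\log d},&\omega=0,\ \kappa=1\ \text{(e.g.\ Poisson sampling)},\\
n\sqrt d,&\omega=0,\ \kappa>1,\\
\sqrt{nd}/\omega,&1\le n\omega^2\le d.
\end{cases}
\end{equation}
In particular the factor $\sqrt d$ survives noise which is as large as a typical increment.

We make this precise for two problems. The first is the estimation of the quadratic variation of the index $Y=d^{-1}\sum_kX^k$, common jumps included. Its minimax rate is $m^{-1/2}$, so the Hayashi--Yoshida estimator is not rate-optimal. Consistent estimation is possible even if the expected number of observations per asset stays bounded. The second is the detection of a market-wide jump at an unknown time. The detection boundary is $\sqrt{\log m/m}$, except that a factor $\sqrt{\log m}$ remains open when $\kappa<1$ and $n\omega^2<1$.

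The source of the gain is simple. An index of stale prices is roughly a moving average of the true index with bandwidth $1/n$, up to a relative sampling error $d^{-1/2}$. Undoing the smoothing down to bandwidth $1/m$ inflates this error by $m/n$, which suggests $m\approx n\sqrt d$. Unsmoothing an index is an old idea (Lo and MacKinlay, 1990; Jokivuolle, 1995), as is building one from rarely traded assets (Bailey et al., 1963). The closest minimax result known to us is that of Cai and Yuan (2011), who show that independent designs can beat a common design for the mean of i.i.d.\ smooth curves. Bibinger et al.\ (2014) note a gain of $\sqrt d$ from averaging the noise of perfectly correlated assets, which agrees with the last line of \eqref{rates}.

In our setting the components are dependent in an arbitrary way, each with its own volatility and jumps, and a plain deconvolution would distort the contribution of a common jump. We therefore keep the Hayashi--Yoshida weights for overlapping increments and use the products of \emph{non-overlapping} increments as control variates. Suitable weights come from a one-sided multiscale deconvolution, which involves only the law of a single duration.

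Section \ref{sec:qv} treats the quadratic variation and Section \ref{sec:test} treats common jumps. Section \ref{sec:struc} gives the main lines of the proofs. The remaining arguments are in Section \ref{sec:app}.

\section{An estimator for the quadratic variation of an index}\label{sec:qv}

\subsection{Settings and estimator}

Let $d\ge2$. We denote by $\mathcal C$ the class of It\^o semimartingales $X=(X^1,\dots,X^d)$ on $[0,1]$ with
\begin{equation}\label{class}
X^k_t=X^k_0+\int_0^tb^k_s\,ds+M^k_t,\qquad \langle M^k,M^l\rangle_t=\int_0^t\Sigma^{kl}_s\,ds,\qquad |b^k_s|\le1,\quad \Sigma^{kk}_s\le1 .
\end{equation}
The $M^k$ are square integrable martingales, and $\Sigma$ accounts for both their continuous parts and their jumps. The bound $1$ only fixes the scale. With $Y=d^{-1}\sum_kX^k$ our target is
\[
[Y]_1=\frac1{d^2}\sum_{k,l}\Big(\langle X^{k,c},X^{l,c}\rangle_1+\sum_{t\le1}\Delta X^k_t\Delta X^l_t\Big).
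\]

Component $k$ is observed at times $0=t^k_0<t^k_1<\dots<t^k_{N_k}=1$. We identify this scheme with the set $\pi_k$ of the intervals $(t^k_{i-1},t^k_i]$. The schemes are exogenous, that is, independent of the $\sigma$-algebra $\mathcal X$ generated by the filtration of $X$. We observe $X^k_{t^k_i}+\epsilon^k_i$. The errors are centred and independent of each other, of $\mathcal X$ and of the schemes. Their law depends only on $k$, and $\E(\epsilon^k_i)^4\le\omega^4$ for a given $\omega\ge0$. For $I\in\pi_k$ we write $\Delta_I\widetilde X^k=\Delta_IX^k+\Delta_I\epsilon^k$ for the observed increment. For a given law of the schemes the minimax risk is
\[
\mathcal R=\inf_{\widehat V}\ \sup\ \E\big(\widehat V-[Y]_1\big)^2,
\]
where the infimum is over all estimators and the supremum is over $X\in\mathcal C$ and all such error laws.

A \emph{kernel} is a family $K=(K_{kl})$ of functions on $(0,1]^2$, determined by the schemes, with $K_{kk}=0$ and $K_{kl}(s,t)=K_{lk}(t,s)$. For $k\ne l$ we require that $K_{kl}$ has a constant value $K_{kl}(I,J)$ on each rectangle $I\times J$, $I\in\pi_k$, $J\in\pi_l$, and that
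\begin{equation}\label{overlap}
K_{kl}(I,J)=1\quad\text{whenever } I\cap J\ne\emptyset .
\end{equation}
Write $I\sim J$ if two intervals of the same scheme are equal or adjacent. Our estimators are
\[
V(K)=\frac1{d^2}\sum_{k\ne l}\sum_{I\in\pi_k,\,J\in\pi_l}K_{kl}(I,J)\,\Delta_I\widetilde X^k\Delta_J\widetilde X^l+\frac1{d^2}\sum_k\sum_{I\sim J\in\pi_k}\Delta_I\widetilde X^k\Delta_J\widetilde X^k .
\]
The second sum applies the estimator of Zhou (1996) to each component. The first is the Hayashi--Yoshida sum if $K$ vanishes on all disjoint pairs. We measure a kernel by
\begin{align*}
R(K)=\frac1{d^4}\bigg[&\int_0^1\!\!\int_0^1\Big(\sum_{k,l}K_{kl}(s,t)\Big)^2ds\,dt+\sum_k\sum_{I\in\pi_k}(|I|+\omega^2)\int_0^1\Big(\sum_lK_{kl}(I,t)\Big)^2dt\\
&+\sum_{k,l}\sum_{I\in\pi_k,\,J\in\pi_l}(|I|+\omega^2)(|J|+\omega^2)K_{kl}(I,J)^2\bigg].
\end{align*}
Given the schemes, $R$ is a strictly convex quadratic function of finitely many free weights. We denote its unique minimizer by $K^*$. This choice is in the spirit of the minimum norm quadratic estimators of Rao (1971), and it depends only on the observation times and on $\omega$.

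\subsection{The minimax rate}

\begin{condition}\label{cond}
We have $n\ge1$ and $\nu:=n\omega^2\le d$. Further, for constants $\kappa>0$ and $C_0\ge1$:
\begin{enumerate}
\item[(i)] The observation times in $(0,1)$ are the points of independent, stationary, simple and almost surely non-empty point processes $\Pi_1,\dots,\Pi_d$ on $\R$.
\item[(ii)] Define the measure $F_k$ on $(0,\infty)$ by Campbell's formula
\begin{equation}\label{campbell}
\E\sum_I\varphi(t_I,n|I|)=n\iint\varphi(t,u)\,dt\,F_k(du),
\end{equation}
where $I$ runs over the intervals between consecutive points of $\Pi_k$ and $t_I$ is the right endpoint of $I$. Then $\int(1+u^2)F_k(du)\le C_0$, and on $(0,1]$ the measure $F_k$ has a density $f_k$ with $C_0^{-1}u^{\kappa-1}\le f_k(u)\le C_0u^{\kappa-1}$.
\end{enumerate}
\end{condition}

The schemes may have different laws, and nothing is assumed on the dependence between successive durations. From now on $c,C>0$ denote constants which depend only on $\kappa$ and $C_0$, unless we state otherwise. We define
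\begin{equation}\label{defm}
\ell_y(u)=\frac{u^{\kappa-1}}{u+\nu+1/y},\quad L(y)=\int_0^1\ell_y(u)\,du,\quad \mu=\min\{y\ge1:y^2\ge dL(y)\},\quad m=n\mu .
\end{equation}
For $\nu=0$ the function $L(y)$, $y\ge1$, has order $y^{1-\kappa}$, $\log(1+y)$ or $1$ according as $\kappa<1$, $\kappa=1$ or $\kappa>1$. For $\nu\ge1$ it has order $1/\nu$. This yields \eqref{rates}.

\begin{theorem}\label{thm:main}
Under Condition \ref{cond} it holds
\[
\frac cm\le\mathcal R\le\frac Cm .
\]
The upper bound is attained by $V(K)$ for an explicit kernel $K$ built from $F_1,\dots,F_d$.
\end{theorem}

\begin{example}
If $\Pi_k$ is a Poisson process with intensity $n\lambda_k$, then $f_k(u)=\lambda_k^2e^{-\lambda_ku}$. Condition \ref{cond} holds with $\kappa=1$ when the $\lambda_k$ lie in a fixed compact subset of $(0,\infty)$. Without noise the optimal root mean squared error is therefore of order
\[
n^{-1/2}(d\log d)^{-1/4}.
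\]
The $\lambda_k$ may also be independent and random. Stationary renewal processes with gamma or Weibull durations satisfy the condition with $\kappa$ equal to the shape parameter.
\end{example}

If the schemes are exchangeable, their law need not be known.

\begin{theorem}\label{thm:adapt}
Let $(\pi_1,\dots,\pi_d)$ be exchangeable and otherwise arbitrary. Then for all $X\in\mathcal C$
\[
\E\big[(V(K^*)-[Y]_1)^2\,\big|\,R(K^*)\big]\le C\,R(K^*)
\]
with a universal constant $C$. Under Condition \ref{cond} we have $\E R(K^*)\le C/m$. Hence for identically distributed schemes $V(K^*)$ attains the minimax rate without knowledge of $n$, $\kappa$ or the law of the durations.
\end{theorem}

\begin{remark}
Suppose that all observation times are mapped by one exogenous random increasing bijection of $[0,1]$ with Lipschitz constant $\lambda$. This preserves exchangeability and multiplies $R(K^*)$ by at most $\lambda^2$. So $V(K^*)$ keeps its rate under unknown intraday patterns and common bursts of trading.

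Further, let $w,w'\in\R^d$ have entries of modulus at most $1/d$. We may apply our estimators to the processes $d(w_k\pm w'_k)X^k/2$ and take the difference. This estimates the covariation of the portfolios $\sum_kw_kX^k$ and $\sum_kw'_kX^k$ at the rate $m^{-1/2}$.
\end{remark}

The next result shows that the gain needs asynchronous times, random times and a new estimator.

\begin{proposition}\label{prop:bench}
Let $n\ge1$.
\begin{enumerate}
\item[(i)] If $\pi_1=\dots=\pi_d$ and $\E N_1\le n$, then $\mathcal R\ge c/n$.
\item[(ii)] If the schemes are deterministic with $\sum_kN_k\le nd$, then $\mathcal R\ge c/n$.
\item[(iii)] Under Condition \ref{cond} with $\omega=0$ the Hayashi--Yoshida estimator of $[Y]_1$ has maximal risk at least $c/n$.
\end{enumerate}
\end{proposition}

Part (ii) does not contradict Theorem \ref{thm:main}. The volatility can be tailored to a deterministic scheme, but not to the realization of an exogenous random one.

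\section{A test for common jumps}\label{sec:test}

\subsection{Settings and test statistic}

In this section Condition \ref{cond} is in force. The null hypothesis $\mathcal C_0$ consists of all $X\in\mathcal C$ for which, almost surely, no two components jump at the same time. Idiosyncratic jumps of any activity are allowed.

To describe the alternative we call a stopping time $S>0$ \emph{regular} if the compensator of $\1_{\{S\le t\}}$ has a density bounded by $1$. An example is any jump time of a Poisson process of rate at most $1$ with respect to the filtration of $X$. For $p\in(0,1]$ and $a>0$ let $\Omega(S,p,a)$ be the event that $S\le1$, that the jumps $\Delta X^k_S$ are all non-negative or all non-positive, and that at least $pd$ of them have modulus at least $a$. The statistician does not know $S$.

Fix $\alpha\in(0,1/10)$, a bandwidth $h$ and a size $a$ with $na^2<\alpha$. For $I\in\pi_k$ we set
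\[
U_I=\frac{\1_{\{a^2\le|I|\le\alpha/n\}}}{\sqrt{|I|+\omega^2}}\arctan\frac{\Delta_I\widetilde X^k}{\sqrt{|I|+\omega^2}},\qquad \Lambda=\int_{na^2}^\alpha\frac{u^{\kappa-1}}{u+\nu}\,du .
\]
The statistic compares the increments which end just after a candidate time with those which end just before it:
\[
T(t)=\frac1{dn^2h\Lambda}\sum_k\sum_{I\in\pi_k}U_I\big(\1_{\{t<t_I\le t+h\}}-\1_{\{t-2h<t_I\le t-h\}}\big),\qquad t\in\mathcal G=h\mathbb N\cap[2\alpha,1-\alpha].
\]
Cross-sectional averages of transformed increments, differenced in time, also underlie the test of Jacod et al.\ (2022). Here, however, $h$ is much smaller than the typical duration $1/n$. With $c_1=p^2\alpha/(128C_0)$ the critical region is
\begin{equation}\label{crit}
\max_{t\in\mathcal G}|T(t)|\ge2c_1a .
\end{equation}
The test uses the constants in Condition \ref{cond}, but not the measures $F_k$.

\subsection{Testing procedure and detection boundary}

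\begin{theorem}\label{thm:test}
There is a constant $B=B(\alpha,p,\kappa,C_0)$ with the following property. Suppose that $0<h\le1/e$ and
\begin{equation}\label{hcond}
a^2=Bh\log(1/h)<\alpha/n,\qquad dn^2h^2\Lambda\ge1 .
\end{equation}
Then \eqref{crit} has probability at most $2\alpha$ for every $X\in\mathcal C_0$. For every $X\in\mathcal C$ and every regular $S$, the probability that $\Omega(S,p,a)$ occurs while \eqref{crit} fails is at most $7\alpha$.
\end{theorem}

Both errors are controlled in finite samples, so either hypothesis can serve as the null.

\begin{corollary}\label{cor:test}
There are $\mu_0$ and $C$, depending only on $\alpha,p,\kappa,C_0$, such that for $\mu\ge\mu_0$ and $\log n\le\mu^{1/3}$ condition \eqref{hcond} can be met with
\[
a\le C\sqrt{\frac{\log m}m}\quad\text{if $\kappa\ge1$ or $\nu\ge1$},\qquad\qquad a\le C\,\frac{\log m}{\sqrt m}\quad\text{otherwise}.
\]
\end{corollary}

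The first of these bounds cannot be improved, even if all components jump by the same amount.

\begin{theorem}\label{thm:testlow}
For $\alpha\in(0,1)$ there is $c=c(\alpha,\kappa,C_0)>0$ with the following property. If $0<a\le c\sqrt{\log m/m}$, there exist an error law, a continuous $X\in\mathcal C_0$, and $X'\in\mathcal C$ with a regular time $S$, such that $\PP_{X'}(\Omega(S,1,a))=1-e^{-1}$ and every test satisfies
\[
\PP_{X'}\big(\text{rejection}\,\big|\,\Omega(S,1,a)\big)\le\PP_X(\text{rejection})+\alpha .
\]
For the synchronous schemes of Proposition \ref{prop:bench}(i) the same holds with $n$ in place of $m$.
\end{theorem}

\begin{example}
For Poisson sampling without noise, large $d$ and $\log n\le d^{1/6}$, the detection boundary is
\[
\sqrt{\log(nd)/n}\;(d\log d)^{-1/4}.
\]
No test based on $n$ synchronous observations gets below the order $\sqrt{\log n/n}$.
\end{example}

\begin{remark}
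All our results concern rates. We do not obtain sharp constants or central limit theorems, and we do not treat endogenous observation times.
\end{remark}

\section{Structure of the proofs}\label{sec:struc}

We add the schemes to the initial $\sigma$-algebra of the filtration. By exogeneity \eqref{class} remains valid. The propositions and lemmas stated in this section are proved in Section \ref{sec:app}.

\begin{lemma}\label{lem:L}
Let $y,\lambda\ge1$ and $\kappa'=(\kappa\wedge1)/2$.
\begin{enumerate}
\item[(i)] $c/(1+\nu)\le L(y)\le Cy/(1+\nu)$ and $dL(\mu)\le\mu^2\le CdL(\mu)$.
\item[(ii)] $L(y)\le L(\lambda y)\le C\lambda^{1-\kappa'}L(y)$.
\item[(iii)] If $0<2u_0\le u_1\le1$ and $u_0\le1/y$, then $\int_{u_0}^{u_1}\ell_y(u)\,du\ge c(u_1,\kappa)L(y)$.
\item[(iv)] If $\kappa\ge1$ or $\nu\ge1$, then $L(y^3)\le CL(y)$.
\end{enumerate}
\end{lemma}

\subsection{Proofs for Section \ref{sec:qv}}

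We call a kernel \emph{balanced} if the following holds for every $A\subset\{1,\dots,d\}$. Conditionally on the schemes of the components in $A$ (or on the point processes which generate them), the families $(K_{kl})_{k\in A}$, indexed by $l\notin A$, are either exchangeable or independent with a common mean.

\begin{proposition}\label{prop:risk}
For a balanced kernel and $X\in\mathcal C$ we have $\E(V(K)-[Y]_1)^2\le C\,\E R(K)$ with a universal constant $C$.
\end{proposition}

\begin{proposition}\label{prop:kernel}
Under Condition \ref{cond} there is a balanced kernel with $\E R(K)\le C/m$.
\end{proposition}

The lower bounds use the model
\begin{equation}\label{gauss}
X^k=(\sqrt\theta\,W^0+W^k)/2,\qquad\epsilon^k_i\sim N(0,\omega^2/4),\qquad\theta\in[1,2],
\end{equation}
with independent standard Brownian motions $W^0,\dots,W^d$. As $X_0=0$, the errors at time $0$ are observed, and we may take them to be zero. Given the schemes, the data are then equivalent to the vector of all $2\Delta_I\widetilde X^k$. It is centred normal with covariance $\Gamma+\theta\Phi\Phi^*$. Here $\Gamma$ is the covariance of the $\Delta_IW^k+2\Delta_I\epsilon^k$, and
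\[
\Phi f=\int_0^1\phi_tf(t)\,dt,\qquad \phi_t=(\1_{\{t\in I\}})_{k\le d,\,I\in\pi_k},\qquad f\in L^2(0,1).
\]
The operator $G=\Phi^*(\Gamma+\Phi\Phi^*)^{-1}\Phi$ has the integral kernel $G(s,t)=\phi_s^\top(\Gamma+\Phi\Phi^*)^{-1}\phi_t$ and satisfies $0\le G\le1$. Hence
\begin{equation}\label{trace}
\iint G(s,t)^2\,ds\,dt\le D:=\tr G=\int_0^1G(t,t)\,dt .
\end{equation}

\begin{proposition}\label{prop:trace}
Under Condition \ref{cond} we have $\E D\le Cm$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound follows from Propositions \ref{prop:risk} and \ref{prop:kernel}. For the lower bound let $\bar D\ge\max(1,\E D)$ and $\theta_1=1+\bar D^{-1/2}$. Let $x_i$ be the eigenvalues of $(\theta_1-1)G$. The Kullback--Leibler divergence of the law of the data under $\theta_1$ from its law under $\theta=1$ is
\[
\tfrac12\,\E\sum_i\big(x_i-\log(1+x_i)\big)\le\tfrac14(\theta_1-1)^2\,\E D\le\tfrac14 .
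\]
By Pinsker's inequality the total variation distance is below $1/2$. The two values of $[Y]_1=(\theta+1/d)/4$ differ by $\bar D^{-1/2}/4$. So under one of the two laws any estimator errs by at least $\bar D^{-1/2}/8$ with probability at least $1/4$. This shows
\begin{equation}\label{low}
\mathcal R\ge c/\bar D
\end{equation}
for every law of the schemes, and Proposition \ref{prop:trace} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adapt}]
By uniqueness, permuting the schemes permutes the indices of $K^*$ and leaves $R(K^*)$ unchanged. Conditionally on $R(K^*)$ the schemes are thus still exogenous and exchangeable, and $K^*$ is balanced. Proposition \ref{prop:risk} gives the first claim. The second follows from Proposition \ref{prop:kernel}, since $R(K^*)\le R(K)$ for every kernel $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bench}]
(i) The rank of $\Phi$ is $N_1$, so $\E D\le n$ and \eqref{low} applies.

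(ii) Split $(0,1]$ into $N=\lceil2n\rceil$ equal blocks. Let $A_j$ be the set of components without an observation in the interior of block $j$. On this block set $dX^k=\sqrt{\theta/2}\,\1_{\{k\in A_j\}}dW^0$, with $\theta\in[1,2]$, $X_0=0$ and no noise. The data are a fixed function of the $N$ independent block increments of $\sqrt\theta\,W^0$. The average of the $|A_j|/d$ is at least $1/2$, so $[Y]_1=\theta(2N)^{-1}\sum_j(|A_j|/d)^2$ has slope at least $1/8$ in $\theta$. The two-point argument above, with $\theta_1=1+N^{-1/2}$, gives the claim.

(iii) Take $X^k=W^0$ for all $k$. The error is $2\iint_{s<t}H(s,t)\,dW^0_s\,dW^0_t$, where $H(s,t)$ is the fraction of pairs $(k,l)$ for which the interval of $\pi_k$ containing $s$ meets the interval of $\pi_l$ containing $t$. They meet if $\Pi_k$ has no point in $[s,t)$. So $\E H(s,t)\ge1-C_0n(t-s)$, and the risk $4\iint_{s<t}\E H(s,t)^2\,ds\,dt$ is at least $c/n$.
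\end{proof}

\subsection{Proofs for Section \ref{sec:test}}

Here constants may also depend on $\alpha$ and $p$. The null hypothesis enters only through the following lemma.

\begin{lemma}\label{lem:null}
Let $X\in\mathcal C_0$, $r>0$, $r^2\le dh$ and $18h\le x\le1$. With probability at least $1-h^{-1}e^{-x/(124h)}$ it holds
\[
\sup_{2h\le s\le1}\ \frac1d\sum_k\big(|X^k_s-X^k_{s-2h}|\wedge r\big)\le2\sqrt{2x}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:test}]
We take $B$ large. In particular $3h\le a^2<\alpha$, so the first and the last interval of a scheme never contribute to $T(t)$. Set $\overline T(t)=\E[T(t)|\mathcal X]$ and $\mathcal N=dn^2h\Lambda$.

\textit{Step 1.} Given $\mathcal X$, the variable $\mathcal NT(t)$ is a sum of $d$ independent terms. Each component contributes at most one interval, because contributing intervals have length at least $3h$ and end in $(t-2h,t+h]$. So each term is bounded by $2/a$. By \eqref{campbell} the second moments add up to at most
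\[
\sum_k2hn\int_{na^2}^\alpha\frac{4n}{u+\nu}\,F_k(du)\le8C_0\mathcal N .
\]
Bernstein's inequality gives $\PP(|T(t)-\overline T(t)|\ge c_1a)\le2e^{-ca^2\mathcal N}$, and $a^2\mathcal N\ge B\log(1/h)$ by \eqref{hcond}. As $\mathcal G$ has at most $1/h$ points, for large $B$ we obtain
\begin{equation}\label{bern}
\PP\big(\max_{t\in\mathcal G}|T(t)-\overline T(t)|\ge c_1a\big)\le\alpha .
\end{equation}

\textit{Step 2.} Write $v=u/n$, $\sigma^2=v+\omega^2$, $\psi(x)=\sigma\arctan(x/\sigma)$ and $\nabla^k_s=X^k_s-X^k_{s-2h}$. For a fixed path of $X$ let $\Av$ denote the average over four variables: $k$ is uniform on $\{1,\dots,d\}$, $s$ is uniform on $(t,t+h]$, $u$ has density $u^{\kappa-1}/(\Lambda(u+\nu))$ on $[na^2,\alpha]$, and $\epsilon$ has the law of $\epsilon^k_1-\epsilon^k_0$. By \eqref{campbell},
\begin{equation}\label{mean}
\overline T(t)=\Av\Big[\frac{f_k(u)}{u^{\kappa-1}}\big(\psi(z+\nabla^k_s-\nabla^k_{s-v})-\psi(z)\big)\Big],\qquad z=X^k_{s-2h}-X^k_{s-2h-v}+\epsilon .
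\end{equation}

\textit{Step 3.} Let $X\in\mathcal C_0$ and $r^2=(1+\nu)/n$. Since $u/(u+\nu)\le1/(1+\nu)$ for $u\le1$, we have $\Lambda\le1/(\kappa n^2a^2r^2)$. With \eqref{hcond} this gives $r^2\le dh^2/(\kappa a^2)\le dh$ for large $B$. The function $\psi$ is $1$-Lipschitz and bounded by $\pi r/2$. So the difference in \eqref{mean} has modulus at most $\pi(|\nabla^k_s|\wedge r+|\nabla^k_{s-v}|\wedge r)$.

We apply Lemma \ref{lem:null} with $x=(c_1a/(18C_0))^2=cBh\log(1/h)$. For large $B$ it gives $\max_t|\overline T(t)|\le18C_0\sqrt x=c_1a$ with probability at least $1-\alpha$. Together with \eqref{bern} this proves the first claim.

\textit{Step 4.} Let $S$ be regular. Then
\begin{equation}\label{reg}
\E[H_S\1_{\{S\le1\}}]\le\int_0^1\E H_s\,ds\qquad\text{for every predictable }H\ge0 .
\end{equation}
At a cost of $4\alpha$ we may therefore work on $\Omega'=\{2\alpha\le S\le1-2\alpha\}$. There we use \eqref{mean} at $t=h\lceil S/h\rceil\in\mathcal G$. For $s\in(t,t+h]$ we have $s-v\le s-2h<S<s$, and
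\[
\nabla^k_s-\nabla^k_{s-v}=\Delta X^k_S+e,\qquad e=(X^k_s-X^k_S)+(X^k_{S-}-X^k_{s-2h})-\nabla^k_{s-v}.
\]
By \eqref{class} the increment of $X^k$ between two stopping times at distance at most $v$ has second moment at most $4v$. Fix the value of $s-t$. Then this bound applies to the first term of $e$. The other two terms and $z$ are values at $S$ of predictable processes, so \eqref{reg} applies to them. With $z_0^2=8/(p\alpha)$, $A_1=\Av\1_{\{|z|>z_0\sigma\}}$ and $A_2=\Av|e|$ we get
\[
\E[A_1\1_{\Omega'}]\le4/z_0^2=p\alpha/2,\qquad \E[A_2\1_{\Omega'}]\le C\sqrt h\le Ca/\sqrt B .
\]
For large $B$, Markov's inequality gives $A_1\le p/2$ and $C_0A_2\le c_1a$ outside an event of probability $2\alpha$.

Suppose in addition that $\Omega(S,p,a)$ occurs, by symmetry with non-negative jumps. Then $\psi(z+\Delta X^k_S)-\psi(z)\ge0$ for all $k$. If $\Delta X^k_S\ge a$ and $|z|\le z_0\sigma$, this difference is at least $a/(1+(z_0+1)^2)\ge a/(2z_0^2)$, because $a\le\sigma$. Hence
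\[
\overline T(t)\ge\frac{a(p-A_1)}{2C_0z_0^2}-C_0A_2\ge4c_1a-c_1a .
\]
Together with \eqref{bern} this proves the second claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
Put $y=1/(na^2)$. If $y\ge2/\alpha$, then $a^2<\alpha/n$, and Lemma \ref{lem:L}(i) and (iii) give
\[
dn^2h^2\Lambda\ge c\,(mh)^2L(y)/L(\mu).
\]
Note that $\log m\le2\mu^{1/3}$ for large $\mu$. Let $H\ge1$ be a constant. If $\kappa\ge1$ or $\nu\ge1$, take $h=H/m$. Then $a^2\le BH\log m/m$, and $y\ge\mu^{1/3}$ for large $\mu$. By Lemma \ref{lem:L}(iv) the right hand side above is at least $cH^2$. Otherwise take $h=H\log m/m$. Then $a^2\le BH(\log m)^2/m$ and $y\ge\mu/(BH(\log m)^2)$, which is large for large $\mu$. By Lemma \ref{lem:L}(ii) the right hand side is at least $cH/B$. In both cases we choose first $H$ and then $\mu_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:testlow}]
We use the truncated second moment method; see Ingster and Suslina (2003). Let $\bar D\ge\max(1,\E D)$, $\delta=\alpha/4$ and $a^2\le\eta^2\log\bar D/\bar D$ with $0<\eta\le\sqrt\delta/4$. Let $X$ be given by \eqref{gauss} with $\theta=1$. Set $X'^k_t=X^k_t+a\1_{\{S\le t\}}$ for an independent standard exponential time $S$. Then $X'\in\mathcal C$, $S$ is regular and $\Omega(S,1,a)=\{S\le1\}$.

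Given $S\le1$, the time $S$ has a density $\varphi\le2$ on $(0,1)$. The likelihood ratio is thus $Z=\int_0^1Z_t\varphi(t)\,dt$, where $Z_t$ belongs to the Gaussian shift $2a\phi_t$. Under $\PP_X$ and given the schemes, $Z_t$ has mean $1$ and $Z_sZ_t$ has mean $e^{4a^2G(s,t)}$.

Let $\mathcal T=\{t:G(t,t)\le\bar D/\delta\}$. By \eqref{trace} its complement has expected Lebesgue measure at most $\delta$. On $\mathcal T^2$ we have $|G|\le\bar D/\delta$. Using $e^x-1\le|x|e^{|x|}$ and \eqref{trace}, the conditional variance of $\int_{\mathcal T}Z_t\varphi(t)\,dt$ is at most $16a^2e^{4a^2\bar D/\delta}\sqrt D$. Its expectation is at most $16\eta^2\bar D^{-1/4}\log\bar D\le25\eta^2$. Therefore the total variation distance satisfies
\[
\tfrac12\,\E|Z-1|\le\tfrac12(4\delta+5\eta)\le\alpha
\]
for small $\eta$. We may take $\bar D=Cm$ by Proposition \ref{prop:trace}, and $\bar D=n$ for synchronous schemes.
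\end{proof}

\section*{References}
\begingroup\small\parindent0pt\parskip3pt
Bailey, M.~J., R.~F. Muth and H.~O. Nourse (1963). A regression method for real estate price index construction. \emph{J. Amer. Statist. Assoc.} 58, 933--942.

Bibinger, M., N. Hautsch, P. Malec and M. Rei\ss{} (2014). Estimating the quadratic covariation matrix from noisy observations: local method of moments and efficiency. \emph{Ann. Statist.} 42, 1312--1346.

Bibinger, M. and M. Vetter (2015). Estimating the quadratic covariation of an asynchronously observed semimartingale with jumps. \emph{Ann. Inst. Statist. Math.} 67, 707--743.

Bollerslev, T., T.~H. Law and G. Tauchen (2008). Risk, jumps, and diversification. \emph{J. Econometrics} 144, 234--256.

Cai, T.~T. and M. Yuan (2011). Optimal estimation of the mean function based on discretely sampled functional data: phase transition. \emph{Ann. Statist.} 39, 2330--2355.

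Caporin, M., A. Kolokolov and R. Ren\`o (2017). Systemic co-jumps. \emph{J. Financial Economics} 126, 563--591.

Chang, J., Q. Hu, C. Liu and C.~Y. Tang (2018). Optimal covariance matrix estimation for high-dimensional noise in high-frequency data. arXiv:1812.08217.

de la Pe\~na, V.~H. and E. Gin\'e (1999). \emph{Decoupling: From Dependence to Independence}. Springer.

Hayashi, T. and N. Yoshida (2005). On covariance estimation of non-synchronously observed diffusion processes. \emph{Bernoulli} 11, 359--379.

Hayashi, T. and N. Yoshida (2008). Asymptotic normality of a covariance estimator for nonsynchronously observed diffusion processes. \emph{Ann. Inst. Statist. Math.} 60, 367--406.

Ingster, Yu.~I. and I.~A. Suslina (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.

Jacod, J., H. Lin and V. Todorov (2022). Systematic jump risk. Working paper, Northwestern University.

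Jacod, J. and V. Todorov (2009). Testing for common arrivals of jumps for discretely observed multidimensional processes. \emph{Ann. Statist.} 37, 1792--1838.

Jokivuolle, E. (1995). Measuring true stock index value in the presence of infrequent trading. \emph{J. Financial Quant. Anal.} 30, 455--464.

Kong, X., C. Liu and B. Wu (2025). Data synchronization at high frequencies. arXiv:2507.12220.

Lo, A.~W. and A.~C. MacKinlay (1990). An econometric analysis of nonsynchronous trading. \emph{J. Econometrics} 45, 181--211.

Martin, O. and M. Vetter (2017). The null hypothesis of common jumps in case of irregular and asynchronous observations. arXiv:1712.07159.

Martin, O. and M. Vetter (2018). Testing for simultaneous jumps in case of asynchronous observations. \emph{Bernoulli} 24, 3522--3567.

Ogihara, T. and N. Yoshida (2014). Quasi-likelihood analysis for nonsynchronously observed diffusion processes. \emph{Stochastic Process. Appl.} 124, 2954--3008.

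Rao, C.~R. (1971). Estimation of variance and covariance components: MINQUE theory. \emph{J. Multivariate Anal.} 1, 257--275.

van de Geer, S. (1995). Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. \emph{Ann. Statist.} 23, 1779--1801.

Zhou, B. (1996). High-frequency data and volatility in foreign-exchange rates. \emph{J. Bus. Econom. Statist.} 14, 45--52.
\par\endgroup

\section{Appendix: Proofs of the auxiliary results from Section \ref{sec:struc}}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:L}]
(i) The denominator of $\ell_y$ lies between $(1+\nu)/y$ and $2+\nu$. Further, either $\mu^2=dL(\mu)$, or $\mu=1$ and $dL(1)\ge d/(\kappa(2+d))\ge c$.

(ii) The ratio $\ell_{\lambda y}(u)/\ell_y(u)$ lies between $1$ and $(u+1/y)/(u+1/(\lambda y))$. It is thus at most $2$ for $u\ge1/y$ and at most $2\lambda^{1-\kappa'}(uy)^{-\kappa'}$ for $u\le1/y$. On $(0,1/y]$ the denominator of $\ell_y$ varies by at most a factor $2$, so $\int_0^{1/y}(uy)^{-\kappa'}\ell_y(u)\,du\le CL(y)$.

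(iii) On $(0,2u_0]$ the denominator varies by at most a factor $3$, so $\int_0^{u_0}\ell_y\le C\int_{u_0}^{2u_0}\ell_y$. On $[u_1/2,1]$ the function $\ell_y$ varies by at most a factor $C(u_1,\kappa)$, so $\int_{u_1}^1\ell_y\le C(u_1,\kappa)\int_{u_1/2}^{u_1}\ell_y$.

(iv) If $\kappa>1$ or $\nu\ge1$, then $L\le C/(1+\nu)$ and (i) applies. Let $\kappa=1$. If $\nu\ge1/y$, then $\ell_{y^3}\le2\ell_y$. Otherwise $L(y)\ge\log(1+y/2)$ and $L(y^3)\le\log(1+y^3)$.
\end{proof}

\subsection{Proofs for Section \ref{sec:qv}}

\begin{proof}[Proof of Proposition \ref{prop:risk}]
We may assume $\E R(K)<\infty$.

\textit{Step 1.} Let $H_k$, $k\in A$, be predictable and square integrable. Suppose that for each $t$ the variable $z_t=\E[H_k(t)H_l(t)|\mathcal X]$ is the same for all $k\ne l$. We claim that
\begin{equation}\label{onestep}
\E\Big(\sum_{k\in A}\int_0^1H_k\,dX^k\Big)^2\le8\,\E\int_0^1\Big[\Big(\sum_{k\in A}H_k\Big)^2+\sum_{k\in A}H_k^2\Big]dt .
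\end{equation}
By It\^o's isometry and the Cauchy--Schwarz inequality the left hand side is at most $2\E\int\sum_{k,l}Q^{kl}H_kH_l\,dt$ with $Q=\Sigma+bb^\top$. The matrix $Q$ is $\mathcal X$-measurable with entries of modulus at most $2$. Given $\mathcal X$, the terms with $k\ne l$ therefore add up to at most
\[
2|A|(|A|-1)|z_t|=2\Big|\E\Big[\Big(\sum H_k\Big)^2-\sum H_k^2\,\Big|\,\mathcal X\Big]\Big| .
\]
Adding the terms with $k=l$ gives \eqref{onestep}. The hypothesis on $z_t$ holds if, given a $\sigma$-algebra containing $\mathcal X$, the $H_k(t)$ are exchangeable or independent with a common mean.

\textit{Step 2.} Integration by parts, the symmetry of $K$ and \eqref{overlap} give
\[
\sum_{k\ne l}\sum_{I,J}K_{kl}(I,J)\Delta_IX^k\Delta_JX^l=\sum_{k\ne l}[X^k,X^l]_1+2\sum_{k\ne l}E_{kl},
\]
where $E_{kl}=\int_0^1\int_{(0,t)}K_{kl}(s,t)\,dX^k_s\,dX^l_t$. We decouple the two indices by a random partition; compare de la Pe\~na and Gin\'e (1999). For a matrix $z$ with zero diagonal let $z^A_{kl}=z_{kl}\1_{\{k\in A,\,l\notin A\}}$ and
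\[
q(z)=\Big(\sum_{k,l}z_{kl}\Big)^2+\sum_k\Big(\sum_lz_{kl}\Big)^2+\sum_l\Big(\sum_kz_{kl}\Big)^2+\sum_{k,l}z_{kl}^2 .
\]
Fix $A$. As $K$ is balanced, \eqref{onestep} applies to $H_l(t)=\sum_{k\in A}\int_{(0,t)}K_{kl}(s,t)\,dX^k_s$, $l\notin A$. For fixed $t$ it applies again, with the roles of $A$ and its complement exchanged, to $\sum_lH_l(t)$ and to each $H_l(t)$. This yields
\[
\E\Big(\sum_{k\in A,\,l\notin A}E_{kl}\Big)^2\le64\,\E\iint q\big(K^A(s,t)\big)\,ds\,dt .
\]

Now let $A$ be uniformly distributed over all subsets and independent of everything else. Then $\sum_{k\ne l}E_{kl}=4\E_A\sum_{k\in A,l\notin A}E_{kl}$. Write $\1_{\{k\in A\}}=(1+e_k)/2$ with independent signs $e_k$. The relations $\E(\sum e_kx_k)^2=\sum x_k^2$ and $\E(\sum_{k\ne l}e_ke_lz_{kl})^2\le2\sum z_{kl}^2$ give $\E_Aq(z^A)\le Cq(z)$. By symmetry $\iint q(K)\le2d^4R(K)$. So Jensen's inequality yields $\E(\sum_{k\ne l}E_{kl})^2\le Cd^4\,\E R(K)$.

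\textit{Step 3.} For fixed coefficients we have $\E(\sum_Ix_I\Delta_I\epsilon^k)^2\le4\omega^2\sum_Ix_I^2$. The terms with $k\ne l$ and one noise factor are
\[
2\sum_k\sum_{I\in\pi_k}\Delta_I\epsilon^k\sum_l\int_0^1K_{kl}(I,t)\,dX^l_t .
\]
We integrate out the noise and then apply \eqref{onestep} conditionally on the scheme of component $k$. This bounds their second moment by
\[
C\omega^2\,\E\sum_k\sum_{I\in\pi_k}\int_0^1\Big[\Big(\sum_lK_{kl}(I,t)\Big)^2+\sum_lK_{kl}(I,t)^2\Big]dt\le Cd^4\,\E R(K).
\]
The terms with two noise factors are uncorrelated for different unordered pairs $\{k,l\}$. Their sum has second moment at most $C\omega^4\,\E\sum_{k,l}\sum_{I,J}K_{kl}(I,J)^2\le Cd^4\,\E R(K)$.

\textit{Step 4.} It remains to bound $E_k=\sum_{I\sim J}\Delta_I\widetilde X^k\Delta_J\widetilde X^k-[X^k]_1$. We work given the schemes. The part without noise is a double integral as in Step 2, with second moment at most $C\sum_{I\sim J}|I||J|\le C\sum_I|I|^2$. The part with one noise factor has second moment at most $C\omega^2\sum_I|I|$. In the pure noise part all squares cancel except $(\epsilon^k_0)^2+(\epsilon^k_{N_k})^2$. The rest consists of at most $2N_k$ uncorrelated products with bounded coefficients, so the second moment is at most $C\omega^4N_k$. Hence
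\[
\E\Big(\sum_kE_k\Big)^2\le Cd\,\E\sum_k\sum_{I\in\pi_k}(|I|+\omega^2)^2 .
\]
For $I\in\pi_k$ and $l\ne k$ we have $\sum_{J\in\pi_l}(|J|+\omega^2)K_{kl}(I,J)^2\ge|I|+\omega^2$ by \eqref{overlap}. So the last bound is at most $Cd^4\,\E R(K)$ as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
We define the kernel for the intervals of the $\Pi_k$ on the whole line and restrict it to $(0,1]^2$. Two intervals which meet $(0,1]$ overlap if and only if their restrictions do. The kernel will depend on the full lengths of the two boundary intervals, which is harmless in Proposition \ref{prop:risk}. To obtain an estimator which does not use these lengths, replace $V(K)$ by $V(\E[K|\pi_1,\dots,\pi_d])$. By Jensen's inequality this does not increase the risk.

For a finite signed measure $\eta$ on $[0,\infty)$ let $\|\eta\|$ be its total variation norm. Put $\overline\eta(v)=\eta((v,\infty))$ for $v\in\R$ and $\tau(\eta)=\|\overline\eta\|_{L^2(0,\infty)}$. If $\eta'$ has total mass $1$, then $\overline{\eta*\eta'}(v)=\overline\eta(v)+\int_{[0,v]}\overline{\eta'}(v-x)\,\eta(dx)$ for $v\ge0$. Hence
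\begin{equation}\label{young}
\tau(\eta*\eta')\le\tau(\eta)+\|\eta\|\,\tau(\eta').
\end{equation}
We identify densities with the measures they define.

\textit{Step 1: a one-sided inversion formula.} Let $g$ be an absolutely continuous probability density on $[0,1]$ with $g(1)=0$. Let $\zeta$ be an integrable function of bounded variation on $\R$ which vanishes on $(-\infty,0)$, and let the measure $\zeta'$ be its derivative. Then
\begin{equation}\label{invert}
\int_0^1\big(g(u)\zeta'-g'(u)\zeta\big)*\1_{[0,u)}\,du=\zeta .
\end{equation}
Indeed $\zeta'*\1_{[0,u)}=\zeta-\zeta(\cdot-u)$, so the first term integrates to $\zeta-\zeta*g$. Since $-\int_0^1g'(u)\1_{[0,u)}\,du=g$, the second integrates to $\zeta*g$.

\textit{Step 2: the kernel.} Choose $j_0$ with $\mu\le2^{j_0}<2\mu$. For $0\le j\le j_0$ let $\rho_j$ be the uniform density on $[0,2^{-j})$, and put $\rho=\rho_{j_0}$. For fixed $k$ let $\rho_{-1}(v)=F_k((v,\infty))\1_{\{v\ge0\}}$. This is a probability density, as $\int u\,F_k(du)=1$ by \eqref{campbell}. Set $\zeta_j=\rho_j-\rho_{j-1}$. For a probability measure $\tau^2$ is at most the mean, and $\tau(\zeta_j')=\|\zeta_j\|_{L^2}$. So Condition \ref{cond}(ii) gives
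\begin{equation}\label{zeta}
\|\zeta_j\|\le2,\qquad\|\zeta_j'\|\le C2^j,\qquad\tau(\zeta_j)\le C2^{-j/2},\qquad\tau(\zeta_j')\le C2^{j/2}.
\end{equation}

With $y=2^j$ let $g_j$ be the probability density on $[0,1]$ proportional to $(1-u)u(u+1/y)^{-1}\ell_y(u)$. By Lemma \ref{lem:L}(iii) with $u_0=1/(4y)$ and $u_1=1/2$, this function has integral at least $cL(y)$. It is bounded by $\ell_y$, and its derivative is bounded in modulus by $(\kappa+3)y\ell_y$. Therefore
\begin{equation}\label{qj}
q_j(u):=\frac{2^jg_j(u)+|g_j'(u)|}{f_k(u)}\1_{\{u\le1\}}\le\frac{C2^j}{L(2^j)\,(u+\nu+2^{-j})} .
\end{equation}
With $\delta_x$ the Dirac measure at $x$, we define signed measures of total mass $1$ on $[0,\infty)$ by
\[
\gamma^k_u=\delta_0+\frac{\1_{\{u\le1\}}}{f_k(u)}\sum_{j=0}^{j_0}\big(g_j(u)\zeta_j'-g_j'(u)\zeta_j\big).
\]
By \eqref{invert} the sum telescopes:
\begin{equation}\label{tele}
\int\gamma^k_u*\1_{[0,u)}\,F_k(du)=\rho_{-1}+\sum_{j=0}^{j_0}\zeta_j=\rho .
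\end{equation}
The right hand side does not depend on $k$. For $k\ne l$ and disjoint intervals $I$ of $\Pi_k$ and $J$ of $\Pi_l$ we set
\[
K_{kl}(I,J)=\overline{\gamma^k_{n|I|}*\gamma^l_{n|J|}}\,\big(n\operatorname{dist}(I,J)\big).
\]

Fix $s\ne t$ and put $v=n|t-s|$. Consider the interval of $\Pi_k$ which contains $s$. Let $u_k/n$ be its length and $x_k/n$ the distance from $s$ to its endpoint in the direction of $t$. Set
\[
\xi_k=\delta_{x_k}*\gamma^k_{u_k},\qquad w_k=1+\nu+\nu/u_k .
\]
Define $\hat\xi_k$ and $\hat w_k$ in the same way with $s$ and $t$ exchanged. Since the tail of a measure of mass $1$ equals $1$ at negative arguments, we have
\begin{equation}\label{rep}
K_{kl}(s,t)=\overline{\xi_k*\hat\xi_l}\,(v),\qquad k\ne l,
\end{equation}
whether the two intervals overlap or not. By \eqref{campbell} the pair $(u_k,x_k)$ has law $\1_{\{0\le x<u\}}\,dx\,F_k(du)$. So \eqref{tele} says that $\E\xi_k=\E\hat\xi_k=\rho$. Given $\Pi_k$, the mean of $K_{kl}(s,t)$ is thus $\overline{\xi_k*\rho}\,(v)$ for every $l\ne k$. As $K_{kl}$ depends only on $\Pi_k$ and $\Pi_l$, the kernel is balanced.

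\textit{Step 3: moments of $\xi_k$.} The variable $u_k$ has law $uF_k(du)$, and $u_kw_k\le2(u_k+\nu)$ if $u_k\le1$. So \eqref{qj} gives $\E[w_kq_j(u_k)^2]\le C4^j/L(2^j)$. By Condition \ref{cond}(ii) and Lemma \ref{lem:L}(i),
\[
\E[w_k(1+x_k)]\le C(1+\nu)\le C\mu/L(\mu)\le Cd/\mu .
\]
From \eqref{young} and \eqref{zeta} we get
\[
\|\xi_k\|\le1+C\sum_jq_j(u_k),\qquad\tau(\xi_k)\le\sqrt{x_k}+C\sum_j2^{-j/2}q_j(u_k).
\]
By Lemma \ref{lem:L}(ii) the sum $\sum_{j\le j_0}(2^j/L(2^j))^{1/2}$ is at most a constant times its last term, hence at most $C\sqrt{d/\mu}$. Minkowski's inequality now gives
\[
\E[w_k\tau(\xi_k)^2]\le Cd/\mu,\qquad\E[w_k\|\xi_k\|^2]\le Cd .
\]
We also have $\tau(\rho)^2\le1/\mu$. With \eqref{young} and independence we conclude for $k\ne l$ that
\begin{equation}\label{three}
\tau(\rho*\rho)^2\le\frac4\mu,\qquad\E\big[w_k\tau(\xi_k*\rho)^2\big]\le\frac{Cd}\mu,\qquad\E\big[w_k\hat w_l\,\tau(\xi_k*\hat\xi_l)^2\big]\le\frac{Cd^2}\mu .
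\end{equation}

\textit{Step 4: the criterion.} An interval $I$ of $\Pi_k$ which meets $(0,1]$ satisfies $|I\cap(-1,2]|\ge|I|\wedge1$. Hence $|I\cap(0,1]|+\omega^2\le\int_{I\cap(-1,2]}w_k\,ds$, and
\[
d^4R(K)\le\iint_{(-1,2]^2}\Big[\Big(\sum_{k,l}K_{kl}\Big)^2+\sum_kw_k\Big(\sum_lK_{kl}\Big)^2+\sum_{k,l}w_k\hat w_lK_{kl}^2\Big]ds\,dt .
\]
Conditioning on $\Pi_k$ shows
\[
\E\Big[w_k\Big(\sum_lK_{kl}\Big)^2\Big]\le d^2\,\E\big[w_k\,\overline{\xi_k*\rho}\,(v)^2\big]+\sum_l\E[w_kK_{kl}^2].
\]
For the first term we insert Hoeffding's decomposition
\[
\xi_k*\hat\xi_l=\rho*\rho+(\xi_k-\rho)*\rho+\rho*(\hat\xi_l-\rho)+(\xi_k-\rho)*(\hat\xi_l-\rho)
\]
into \eqref{rep} and sum over $k\ne l$. Each middle term gives $d-1$ times a sum of independent centred variables. The last terms are uncorrelated unless they belong to the same unordered pair. As $\xi_k$ and $\hat\xi_k$ have the same law, we get
\[
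\E\Big(\sum_{k,l}K_{kl}\Big)^2\le C\Big(d^4\,\overline{\rho*\rho}\,(v)^2+d^2\sum_k\E\,\overline{\xi_k*\rho}\,(v)^2+\sum_{k,l}\E K_{kl}^2\Big).
\]
All these bounds depend on $(s,t)$ only through $v$. For $\varphi\ge0$ we have $\iint_{(-1,2]^2}\varphi(n|t-s|)\,ds\,dt\le6n^{-1}\int_0^\infty\varphi$. Since $w_k,\hat w_l\ge1$, \eqref{three} yields $\E R(K)\le C/(n\mu)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trace}]
Let $N=\lceil m\rceil$ and consider the grid $s_j=\sin^2(\pi j/(2N))$, $0\le j\le N$. Let $P$ be the orthogonal projection of $L^2(0,1)$ onto the step functions on this grid. From $G\le1$ and $G\le\Phi^*\Gamma^{-1}\Phi$ we obtain
\[
D\le N+\tr\big(\Gamma^{-1}\Phi(1-P)\Phi^*\big).
\]
Let $\widetilde W$ be an independent Brownian motion minus its linear interpolation on the grid. Given the schemes, the vector $z=(\Delta_I\widetilde W)_{k,I}$ has covariance $\Phi(1-P)\Phi^*$. So the last trace is the conditional mean of $z^\top\Gamma^{-1}z$.

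We have $\Var\Delta_I\widetilde W\le|I|$. For $s_j\le t\le s_{j+1}$ we have $\Var\widetilde W_t\le t-s_j\le\pi\sqrt t/m$, and by symmetry also $\Var\widetilde W_t\le\pi\sqrt{1-t}/m$. Let $\beta_I$ be the sum of the variances of $\widetilde W$ at the two endpoints of $I$. Then $\beta_I\le2\pi/m$ for all $I$, and $\beta_I\le\pi\sqrt{|I|}/m$ for the first and the last interval of a scheme.

We claim that $D\le N+\sum_k\sum_{I\in\pi_k}D_I$, where
\[
D_I=\min(1,2\beta_I/|I|)\ \text{ if }\omega^2\le1/m,\qquad D_I=2\beta_I/\max(|I|,\omega^2)\ \text{ if }\omega^2>1/m .
\]
In the first case this follows from $\Gamma\ge\operatorname{diag}(|I|)$. In the second case we use that $z=Uy$ and $\Gamma=UU^\top$ imply $z^\top\Gamma^{-1}z\le|y|^2$. So every representation $z_I=x_I+\Delta_Ie^k$ with $e^k_0=0$ gives
\[
z^\top\Gamma^{-1}z\le\sum_{k,I}x_I^2/|I|+\sum_{k,i}(e^k_i)^2/\omega^2 .
\]
Take $e^k_i=\widetilde W_{t^k_i}$ if $t^k_i$ is an endpoint of an interval of $\pi_k$ of length at most $\omega^2$, and $e^k_i=0$ otherwise. Then $x_I=0$ for these short intervals, and $x_I^2$ has conditional mean at most $2\beta_I$ for the others. This proves the claim.

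In both cases $D_I\le C/(1+m(|I|+\omega^2))$. By \eqref{campbell} the expected contribution of the intervals with both endpoints in $(0,1)$ is at most
\[
\frac{Cn}\mu\sum_k\int\frac{F_k(du)}{u+\nu+1/\mu}\le\frac{CndL(\mu)}\mu\le Cm .
\]
Here we used Lemma \ref{lem:L}(i), also for the range $u>1$.

Finally let $I$ be a first or a last interval and $x=n|I|$. If $\omega^2\le1/m$, then $\nu\le1$ and $D_I\le C\sqrt n/(m\sqrt x)$. Otherwise $D_I\le C\sqrt{nx}/(m(x+\nu))$. In both cases
\[
D_I\le\frac{C\sqrt n}{m}\cdot\frac{x^{-1/2}+x^{1/2}}{1+\nu}.
\]
The variable $x$ is the minimum of $n$ and a variable with density $F_k((\cdot,\infty))\le C_0$ and mean at most $C_0$. So $\E[x^{-1/2}+x^{1/2}]\le C$. By Lemma \ref{lem:L}(i) these intervals, at most $2d$ in number, contribute at most $CdL(\mu)/\mu\le C\mu\le Cm$.
\end{proof}

\subsection{Proofs for Section \ref{sec:test}}

We use Lemma 2.1 of van de Geer (1995). If $M$ is a locally square integrable martingale with $M_0=0$ and $|\Delta M|\le h$, then for $z,v>0$
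\begin{equation}\label{freedman}
\PP\big(M_t\ge z\text{ and }\langle M\rangle_t\le v\text{ for some }t\big)\le\exp\Big(-\frac{z^2}{2(v+hz)}\Big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:null}]
The function $\chi(y)=y^2/(1+y^2/r^2)$ satisfies
\[
0\le\chi\le r^2,\qquad|\chi'|\le r,\qquad(\chi')^2\le4\chi,\qquad\chi''\le2,\qquad(|y|\wedge r)^2\le2\chi(y).
\]
Fix $s_0\in\{0,h,2h,\dots\}$ with $s_0\le1-2h$. On $[s_0,(s_0+3h)\wedge1]$ set $\Psi_s=d^{-1}\sum_k\chi(X^k_s-X^k_{s_0})$. By It\^o's formula and \eqref{class}, $\Psi$ is the sum of a martingale $M$ and a drift with density at most $d^{-1}\sum_k(|\chi'|+1)\le2\sqrt{\Psi_{s-}}+1$.

The bracket of the continuous part of $M$ has density at most $(d^{-1}\sum_k|\chi'|)^2\le4\Psi_{s-}$. As no two components jump together, the purely discontinuous martingales which come from different components are orthogonal. They add at most $r^2/d\le h$ to the density of $\langle M\rangle$. For the same reason $|\Delta M|\le r^2/d\le h$.

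Suppose that $\Psi$ reaches $[x,\infty)$. Up to the first such time the drift is at most $9h\le x/2$, and $\langle M\rangle\le3h(4x+h)\le15hx$. At that time $M\ge x/2$. By \eqref{freedman} this has probability at most $e^{-x/(124h)}$.

There are at most $1/h$ values of $s_0$, and every interval $[s-2h,s]\subset[0,1]$ lies in one of the corresponding windows. If $\Psi<x$ on that window, then $d^{-1}\sum_k(|X^k_t-X^k_{s_0}|\wedge r)\le\sqrt{2x}$ for $t=s$ and for $t=s-2h$. The triangle inequality completes the proof.
\end{proof}

\end{document}
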